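\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tru}{\mathbf{T}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\MI}{\mathit{MI}}
\newcommand{\BMI}{\mathit{BMI}}
\newcommand{\MIP}{\mathrm{MIP}}

\title{One Inequality Is Enough for the Mutual Information Paradigm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kong and Schoenebeck proved that paying agents the $f$-mutual information between their reports makes truth-telling a dominant strategy, ensures that nobody gains from anybody's lie, and rewards effort. We give a short, self-contained proof of this theorem, including all of its strictness guarantees.

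The proof reads every guarantee off one inequality: an agent who works with probability $\lambda$ earns between $0$ and $\lambda$ times what she would earn by always working and telling the truth. This is Jensen's inequality, applied to her belief about her peer. We quote no fact about $f$-divergences and need no separate analysis of effort.

With no further work, the argument (1) gives strictness for priors that are not fine-grained, and (2) gives effort incentives for Bregman mutual information. We also show that the inequality is necessary for the guarantees.
\end{abstract}

\section{Introduction}

A platform that buys product ratings, image labels or peer grades usually has no answer key. All it can do is compare one participant's answers with another's. A payment rule built on such comparisons has two jobs:
\begin{enumerate}[noitemsep,topsep=4pt,label=(\arabic*)]
\item to make an agent who knows an answer want to reveal it; and
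\item to make it worth her while to find the answer out.
\end{enumerate}

Kong and Schoenebeck~\cite{KS} do both by paying each agent the mutual information between her reports and a peer's. Their main theorem concerns the $f$-mutual information mechanism with infinitely many similar questions.\footnote{This is Theorem~6.3 of~\cite{KS}, which combines their Theorems~3.3, 3.8 and~4.4. Numbers refer to the arXiv version that includes the zero-one effort model.} It gives five guarantees:
\begin{description}[noitemsep,topsep=4pt]
\item[\emph{dominantly truthful}:] honesty is a best response to anything;
\item[\emph{truth-monotone}:] an agent who stops being honest raises nobody's payment;
\item[\emph{dominantly informative}:] nothing beats the better of honest work and no work;
\item[\emph{effort-monotone}:] more honest workers mean higher attainable payments; and
\item[\emph{just desserts}:] payments are non-negative, and idleness earns zero.
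\end{description}
The first four have strict versions when $f$ is strictly convex and the priors are ``fine-grained''.

\subsection{Our Contributions}

We reprove this theorem at full strength (Theorem~\ref{thm:main}). The incentive argument consists of the two short proofs in Section~\ref{sec:framework}.

\paragraph{High Level Techniques and Insights:}
Instead of following a joint distribution and the product of its marginals through a channel, we follow the agent's \emph{belief about her peer's report}. The payment is the expectation of a convex function of the belief that her own report reveals, and this function vanishes at the prior. Lying averages beliefs, and shirking leaves the belief at the prior. So if she works with probability $\lambda$,
\[
0\;\le\;\MI(\text{her report};\ \text{peer's report})\;\le\;\lambda\cdot\MI(\text{her signal};\ \text{peer's report}).
\]
Each of the five guarantees follows by summing this inequality over peers.

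\paragraph{What Becomes Simpler:}
The proof in~\cite{KS} has five parts:
\begin{enumerate}[noitemsep,topsep=4pt,label=(\alph*)]
\item monotonicity of $f$-divergence under channels, with its equality case;
\item a transfer of (a) to joint distributions, through Kronecker products;
\item non-negativity and joint convexity of $f$-divergence, and then convexity of $f$-mutual information;
\item an incentive analysis without effort; and
\item a second incentive analysis with effort.
\end{enumerate}
The shortest earlier proof that we know of replaces (b) by the textbook argument~\cite{PWbook} and keeps the rest. Here (a)--(c) become a one-variable convexity check followed by the single line~\eqref{eq:chain}, and (d)--(e) become the single line~\eqref{eq:master}. Strictness is argued once, for lying and shirking together.

For the weak data processing inequality alone, the textbook proof is about as short as ours. The saving is that the same line now proves the rest of the theorem too.

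\paragraph{Applications of the Argument:}
\begin{enumerate}[topsep=4pt,itemsep=2pt]
\item For strictness it is enough that payments be finite and that different signals induce different beliefs. This covers symmetric priors, which are never fine-grained (Section~\ref{sec:fmi}).
\item The Bregman mutual information mechanism is dominantly informative. In~\cite{KS} this was not obtained, because convexity of that measure was in doubt (Section~\ref{sec:other}).
\item The two abstract theorems of~\cite{KS}, for arbitrary information-monotone measures, are special cases (Section~\ref{sec:other}).
\end{enumerate}
Section~\ref{sec:tight} shows that the guarantees imply the inequality in turn. We do not revisit the single-question results or the impossibility result of~\cite{KS}.

\subsection{Related Work}

Peer prediction began with Miller, Resnick and Zeckhauser~\cite{MRZ}, and its multi-question form with Dasgupta and Ghosh~\cite{DG}. The work closest to ours falls into three groups.

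\emph{(1) Convex Functions of Beliefs:}
The mathematical ingredients of our inequality are classical. That garbling lowers the expectation of a convex function of the posterior goes back to Blackwell~\cite{Blackwell} and DeGroot~\cite{DeGroot}; see Cheng and Kim~\cite{CK} for a recent account. Ali and Silvey~\cite{AS} and Csisz\'ar~\cite{Csiszar} proved data processing for $f$-divergences. Linear scaling with the probability of running an experiment is the dilution axiom of Pomatto, Strack and Tamuz~\cite{PST}, and it is familiar in information theory from the erasure channel~\cite{PWsdpi}. Our contribution is to make this one inequality carry the whole theorem.

\emph{(2) Other Analyses of Mutual Information Payments:}
Schoenebeck and Yu~\cite{SY} use Fenchel duality and an optimal scoring function to analyze a related mechanism. They already replace fine-grainedness by stochastic relevance, the condition we use. Aznag et al.~\cite{Aznag} study mutual informations built from scoring rules, and prove strict data processing for strictly proper rules. Effort is not part of either model.

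\emph{(3) Finitely Many Questions:}
Shnayder et al.~\cite{SAFP} and Kong~\cite{DMI} give different mechanisms for finitely many questions, and~\cite{Aznag,Kong26} study the limits of such mechanisms. Frongillo~\cite{Frongillo} considers strategies that look at all of an agent's signals at once. We keep the model of~\cite{KS}, with infinitely many questions and each report based on its own signal.

\section{Preliminaries}

\paragraph{General Setting}
There are $n\ge2$ agents and a finite signal set $\Sigma$ with $|\Sigma|\ge2$. Agent $i$ can observe her signal $\Psi_i\in\Sigma$ at cost $e_i\ge0$. She evaluates payments under her own prior $Q_i$ on $(\Psi_1,\dots,\Psi_n)$. Priors need not be common or symmetric.

\subsection{Basic Game Theory Concepts}

\begin{definition}[Plan]
A plan is a triple $(\lambda,s,\nu)$, where $\lambda\in[0,1]$, $s$ is a $\Sigma\times\Sigma$ transition matrix, and $\nu$ is a distribution on $\Sigma$. With probability $\lambda$ the agent works: she sees her signal $X$ and draws her report $\hat X$ from row $X$ of $s$. Otherwise she draws $\hat X$ from $\nu$. Her coins are independent of all signals and of the other agents' coins.
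\end{definition}

This is the zero-one effort model of~\cite{KS}, with $\nu$ the law of a report based on a useless signal. Their model without effort is the case in which every $\lambda$ is $1$ and every cost is $0$.

A \emph{permutation plan} has $\lambda=1$ and a permutation matrix $s$. Truth-telling, written $\tru$, is the permutation plan with $s$ the identity. For a profile of plans $\bb=(b_1,\dots,b_n)$, let $\bb^k$ be the profile in which agent $k$ switches to $\tru$. Agent $i$'s expected payment is $u_i(\bb)$, and her utility is $u_i(\bb)-\lambda_ie_i$.

\subsection{Mechanism Design Goals}

The goals of~\cite{KS} are as follows. Each must hold for all agents $i,k$ and all profiles $\bb$.
\begin{description}[itemsep=2pt,topsep=4pt]
\item[(Strictly) Dominantly truthful] $u_i(\bb)\le u_i(\bb^i)$ (strictly, if $b_i$ is not a permutation plan and some other agent plays $\tru$).
\item[(Strictly) Truth-monotone] $u_i(\bb)\le u_i(\bb^k)$ (strictly, if $b_k$ is not a permutation plan and $i\ne k$ plays $\tru$).
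\item[(Strictly) Dominantly informative] Agent $i$'s utility is maximized by never working or by a permutation plan (and, if some other agent plays $\tru$, a non-permutation plan with $\lambda_i=1$ pays strictly less than $\tru$).
\item[(Strictly) Effort-monotone] Agent $i$'s best attainable payment does not fall when $k\ne i$ switches to $\tru$ (and it rises if $b_k$ was not a permutation plan, in particular if $\lambda_k<1$).
\item[Just desserts] $u_i(\bb)\ge0$, with equality if $\lambda_i=0$.
\end{description}
In~\cite{KS} the first two goals are posed only for agents who always work. We prove them for all plans.

\subsection{Mechanism Design Tool}

\begin{fact}[Jensen's inequality]\label{fact:jensen}
Let $\varphi$ be convex with values in $(-\infty,\infty]$, and let the random vector $\Pi$ and the random variable $Z$ take finitely many values. Then $\E\,\varphi(\E[\Pi\mid Z])\le\E\,\varphi(\Pi)$. If $\varphi$ is strictly convex where it is finite, and the two sides are equal and finite, then $\Pi=\E[\Pi\mid Z]$ almost surely.
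\end{fact}

We use the convention $0\cdot\infty=0$.

\section{A One-Inequality Framework}\label{sec:framework}

A \emph{measure} $\MI$ assigns a number $\MI(X;Y)$, possibly $+\infty$, to the joint law of two finitely-valued random variables.

\begin{definition}[Prorated measure]
$\MI$ is \emph{prorated} if, for every signal $X$, every $Y$, and every plan $(\lambda,s,\nu)$ whose coins are independent of $(X,Y)$,
\begin{equation}\label{eq:star}
0\le\MI(\hat X;Y)\le\lambda\,\MI(X;Y).\tag{$*$}
\end{equation}
It is \emph{strict at} $(X,Y)$ if $\MI(\hat X;Y)<\MI(X;Y)<\infty$ for every non-permutation plan. It is \emph{strict for a prior} if, under that prior, it is strict at $(\Psi_k,\Psi_j)$ for all $k\ne j$.
\end{definition}

\paragraph{Mutual Information Paradigm $\MIP(\MI)$~\cite{KS}}
\begin{description}[noitemsep,topsep=4pt]
\item[Report] Each agent $i$ submits a report $\hat\Psi_i$.
\item[Payment] She receives $\MI(\hat\Psi_i;\hat\Psi_j)$ for a uniformly random peer $j$. Thus, under $Q_i$,
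\[
u_i(\bb)=\frac1{n-1}\sum_{j\ne i}\MI(\hat\Psi_i;\hat\Psi_j).
\]
\end{description}

\begin{theorem}\label{thm:mip}
If $\MI$ is symmetric and prorated, then $\MIP(\MI)$ meets all five goals. If $\MI$ is also strict for every agent's prior, then it meets their strict versions.
\end{theorem}

\begin{proof}
Passing from $\bb$ to $\bb^k$ changes only those terms of $u_i$ that contain $k$'s report. Apply~\eqref{eq:star} to each such term, with $X=\Psi_k$ and $Y$ the other report in the term, using symmetry if $k\ne i$. Summing gives
\begin{equation}\label{eq:master}
0\le u_i(\bb)\le\lambda_i\,u_i(\bb^i)
\qquad\text{and}\qquad
u_i(\bb)\le u_i(\bb^k)\ \text{ for every }k.
\end{equation}

The last inequality is truth-monotonicity. For $k=i$ it is dominant truthfulness. So $i$'s best payment is attained at $\tru$, and the case $b_i=\tru$ is effort-monotonicity.

The first two inequalities give just desserts. They also give
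\[
u_i(\bb)-\lambda_ie_i\;\le\;\lambda_i\bigl(u_i(\bb^i)-e_i\bigr)\;\le\;\max\{0,\;u_i(\bb^i)-e_i\}.
\]
Never working attains the first value in the maximum and $\tru$ attains the second, so the paradigm is dominantly informative.

Now assume strictness. Each term of $u_i$ is at most $\MI(\Psi_i;\Psi_j)$, by~\eqref{eq:star} in each argument, and so is finite. Hence $u_i(\bb)<u_i(\bb^k)$ whenever $b_k$ is not a permutation plan and some term pairs $k$ with an agent playing $\tru$. All four strict goals are instances of this.
\end{proof}

\subsection{$f$-mutual Information}\label{sec:fmi}

Let $f:(0,\infty)\to\mathbb R$ be convex with $f(1)=0$. Write $U(x,y)=\Pr[X=x,Y=y]$ and $V(x,y)=\Pr[X=x]\Pr[Y=y]$. The $f$-mutual information is the symmetric measure
\[
\MI^f(X;Y)=\sum_{x,y}U(x,y)\,f\!\left(\frac{V(x,y)}{U(x,y)}\right).
\]
As usual, cells with $V=0$ are omitted, and a cell with $U=0<V$ is evaluated by letting $U\downarrow0$.

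Let $q$ be the law of $Y$, and let $p_x$ be its law given $X=x$. We call $X$ \emph{stochastically relevant} for $Y$ if every $x\in\Sigma$ has positive probability and the beliefs $p_x$ are distinct.

\begin{theorem}[Prorated data processing inequality]\label{thm:dpi}
$\MI^f$ is prorated. It is strict at $(X,Y)$ if $f$ is strictly convex, $X$ is stochastically relevant for $Y$, and $\MI^f(X;Y)<\infty$.
\end{theorem}

\begin{proof}
\emph{Step 1: the payment is a convex function of the belief.}
Put $h(t)=tf(1/t)$ and $h(0)=\lim_{t\downarrow0}h(t)$. Since $Uf(V/U)=Vh(U/V)$,
\begin{equation}\label{eq:phi}
\MI^f(X;Y)=\E\,\varphi(p_X),
\qquad\text{where}\quad
\varphi(p)=\sum_{y:\,q(y)>0}q(y)\,h\!\left(\frac{p(y)}{q(y)}\right).
\end{equation}
Here $p$ ranges over distributions on the support of $q$. The function $\varphi$ depends only on $f$ and $q$, and $\varphi(q)=0$.

For $t=\alpha t_1+(1-\alpha)t_2$ with $t_1,t_2>0$, convexity of $f$ gives
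\[
f(1/t)\le\frac{\alpha t_1}{t}f(1/t_1)+\frac{(1-\alpha)t_2}{t}f(1/t_2).
\]
Multiplying by $t$ shows that $h$, and hence $\varphi$, is convex. If $f$ is strictly convex, then $h$ is affine on no interval, so $\varphi$ is strictly convex where it is finite.

\emph{Step 2: the inequality.}
Let $\Pi$ be the agent's belief about $Y$ when she reports: $\Pi=p_X$ if she works, and $\Pi=q$ if she does not. Let $\hat\Pi$ be the law of $Y$ given her report. The report is a function of what she knows, so the tower rule gives $\hat\Pi=\E[\Pi\mid\hat X]$ and $q=\E\,\hat\Pi$. By Jensen's inequality,
\begin{equation}\label{eq:chain}
0=\varphi(q)\;\le\;\underbrace{\E\,\varphi(\hat\Pi)}_{\MI^f(\hat X;Y)}\;\le\;\E\,\varphi(\Pi)\;=\;\lambda\underbrace{\E\,\varphi(p_X)}_{\MI^f(X;Y)}+\,(1-\lambda)\underbrace{\varphi(q)}_{0}.
\end{equation}

\emph{Step 3: the equality case.}
Under the strictness hypotheses, suppose that $\E\,\varphi(\hat\Pi)=\E\,\varphi(p_X)$. Her coins are independent of $(X,Y)$, so we also have $\hat\Pi=\E[p_X\mid\hat X]$. By Fact~\ref{fact:jensen}, $p_X=\hat\Pi$ almost surely. The beliefs $p_x$ are distinct, so the report determines the signal.

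This forces $\lambda=1$, because a report made without working can accompany every signal. It also means that the $|\Sigma|$ rows of $s$ have disjoint nonempty supports in $\Sigma$. Hence $s$ is a permutation matrix.
\end{proof}

A prior is \emph{fine-grained}~\cite{KS} if, for every pair of agents, all cells have $U>0$ and the ratios $V/U$ are pairwise distinct. In that case $\MI^f$ is finite. Also, $V/U=q(y)/p_x(y)$, so the beliefs $p_x$ are distinct. Thus fine-grained priors satisfy the hypotheses of Theorem~\ref{thm:dpi} for every ordered pair of agents.

Our hypotheses are weaker. A symmetric prior gives $(x,y)$ and $(y,x)$ the same ratio, so it is never fine-grained. Yet two uniform bits that agree with probability $2/3$ are covered by Theorem~\ref{thm:dpi}.

\section{Bregman and General Mutual Information}\label{sec:other}

This section is not needed for the main theorem.

\paragraph{Bregman Mutual Information}
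Let $PS$ be a real-valued proper scoring rule. That is, $PS(p,r)=\E_{y\sim p}PS(y,r)$ is maximized over $r$ at $r=p$. The Bregman mutual information of~\cite{KS} is
\[
\BMI^{PS}(X;Y)=\E\,\varphi(p_X),\qquad\text{where}\quad\varphi(p)=PS(p,p)-PS(p,q).
\]

\begin{corollary}\label{cor:bregman}
$\MIP(\BMI^{PS})$ is dominantly truthful, dominantly informative, and has just desserts. The first two hold strictly if $PS$ is strictly proper and, under every agent's prior, each signal $\Psi_k$ is stochastically relevant for every other signal $\Psi_j$.
\end{corollary}

\begin{proof}
The function $\varphi(p)=\max_r PS(p,r)-PS(p,q)$ is a maximum of linear functions, so it is convex, and $\varphi(q)=0$. It is strictly convex if $PS$ is strictly proper, since no linear piece is then optimal at two different points. Steps~2 and~3 above use nothing else about $\varphi$. In Theorem~\ref{thm:mip}, these three goals need only the case $k=i$. That case uses symmetry only for finiteness, which is automatic here.
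\end{proof}

\paragraph{Information-monotone Measures}
In~\cite{KS}, a real-valued measure is \emph{information-monotone} if it is symmetric, non-negative, zero on independent pairs, and not increased by applying a transition matrix to $X$. This contains~\eqref{eq:star} for $\lambda=1$, which is all that the proof of Theorem~\ref{thm:mip} uses when everybody works. That gives their Theorem~3.3.

Their Theorem~4.4 assumes in addition that $\MI$ is convex under mixing of its first argument. Then
\[
\MI(\hat X;Y)\le\lambda\,\MI(s(X);Y)+(1-\lambda)\cdot0\le\lambda\,\MI(X;Y),
\]
so Theorem~\ref{thm:mip} applies again. Their strictness hypothesis is that every non-permutation matrix strictly lowers $\MI$. It implies ours, because a plan acts on $X$ by the matrix $\lambda s(x,a)+(1-\lambda)\nu(a)$, which is a permutation matrix only for a permutation plan.

\section{Multi-Question, Detail Free, Minimal Setting}

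The paradigm pays according to the law of the reports. With many questions, that law can be observed.

\begin{assumption}[A priori similar questions in random order]\label{as:order}
There are $N$ questions. From agent $i$'s viewpoint, their signal vectors are independent draws from $Q_i$, and each question costs her $e_i$. The agents see the questions in independent, uniformly random orders.
\end{assumption}

\paragraph{$f$-mutual Information Mechanism~\cite{KS}}
\begin{description}[noitemsep,topsep=4pt]
\item[Report] Each agent submits one element of $\Sigma$ per question.
\item[Payment] For agent $i$, draw a uniformly random peer $j$.\footnote{The mechanism in~\cite{KS} allows an arbitrary choice of peer. Our proofs are unchanged for any peer distribution fixed in advance. The strict statements use that every peer has positive probability.} Let $P(a,a')$ be the fraction of questions on which $i$ reports $a$ and $j$ reports $a'$. Pay $i$ the $f$-mutual information of the table $P$.
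\end{description}

An agent may use a different plan at each position in her order. Her \emph{average plan} picks a position uniformly at random and follows the plan for that position. It is again a plan, and it has the same expected cost per question.

\begin{lemma}\label{lem:order}
Under Assumption~\ref{as:order} with $N\ge2$, each entry $P(a,a')$ has variance at most $2/(N-1)$. Its mean is $\Pr[\hat\Psi_i=a,\hat\Psi_j=a']$, computed under the average plans.
\end{lemma}

For agents who always use the same plan, this is just a binomial proportion. The reduction to that case is quoted in~\cite{KS} from~\cite{DG}. We prove the general statement in Appendix~\ref{app:order}, so that nothing is assumed.

As in~\cite{KS}, having \emph{infinitely many questions} means that the payment is computed from the limit of $P$, and that a strategy is identified with its (limiting) average plan. By Lemma~\ref{lem:order}, the limit of $P$ in probability is the law of $(\hat\Psi_i,\hat\Psi_j)$ under these plans.

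\begin{theorem}[Main theorem of~\cite{KS}]\label{thm:main}
Under Assumption~\ref{as:order}, with infinitely many questions and $f$ convex, the $f$-mutual information mechanism is detail free and minimal. Moreover,
\begin{enumerate}[noitemsep,topsep=4pt,label=(\roman*)]
\item without effort, it is dominantly truthful and truth-monotone;
\item with zero-one effort, it is dominantly informative and effort-monotone, and has just desserts.
\end{enumerate}
The strict versions hold if $f$ is strictly convex and every agent's prior is fine-grained. In place of fine-grainedness, it suffices that under every agent's prior and for all $k\ne j$, the signal $\Psi_k$ is stochastically relevant for $\Psi_j$ and $\MI^f(\Psi_k;\Psi_j)<\infty$.
\end{theorem}

\begin{proof}
The mechanism uses no prior and asks only for signals, so it is detail free and minimal. By Lemma~\ref{lem:order}, its payments are those of $\MIP(\MI^f)$. Apply Theorems~\ref{thm:mip} and~\ref{thm:dpi}.
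\end{proof}

In the same way, Corollary~\ref{cor:bregman} applies to the mechanism that pays $\BMI^{PS}$ of the limiting table.

\section{Tightness Results}\label{sec:tight}

Inequality~\eqref{eq:star} asks for no more than the guarantees themselves do.

\begin{proposition}
Let $\MI$ be real-valued and $n=2$. Suppose that, for all priors and costs, $\MIP(\MI)$ is dominantly truthful, dominantly informative, and has just desserts. Then~\eqref{eq:star} holds for all $\Sigma$-valued $X$ and $Y$.
\end{proposition}

\begin{proof}
Give the agents the signals $X$ and $Y$, and let agent~2 play $\tru$. Just desserts gives the lower bound. Set $e_1=\MI(X;Y)$. Never working gives agent~1 utility $0$. By dominant truthfulness, a permutation plan gives her at most $0$. One of these is optimal, so every plan satisfies $\MI(\hat X;Y)-\lambda\,\MI(X;Y)\le0$.
\end{proof}

Distinct beliefs are also necessary in Theorem~\ref{thm:dpi}. If $p_x=p_{x'}$ for some $x\ne x'$, then reporting $x$ in place of $x'$ is a non-permutation plan that leaves the revealed belief unchanged. By~\eqref{eq:phi}, it leaves $\MI^f$ unchanged too.

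\appendix

\section{Proof of Lemma~\ref{lem:order}}\label{app:order}

\begin{proof}
Let $c(t,v)\ge0$ be the probability that a question receives the reports $(a,a')$ when it is at position $t$ for agent $i$ and at position $v$ for agent $j$. Let $I_\ell$ indicate that question $\ell$ receives these reports, so that $P(a,a')=\frac1N\sum_\ell I_\ell$.

The two positions of a question are independent and uniform. Hence $\E I_\ell=\mu:=N^{-2}\sum_{t,v}c(t,v)$, which is the probability of $(a,a')$ under the average plans.

Given the orders, different questions are independent. So for $\ell\ne\ell'$,
\[
\E[I_\ell I_{\ell'}]=\frac{1}{N^2(N-1)^2}\sum_{t\ne t',\;v\ne v'}c(t,v)\,c(t',v')\;\le\;\frac{N^2\mu^2}{(N-1)^2}.
\]
Therefore
\[
\operatorname{Var}P(a,a')\le\frac{\mu}{N}+\frac{N\mu^2}{N-1}-\mu^2=\frac{\mu}{N}+\frac{\mu^2}{N-1}\le\frac{2}{N-1}.\qedhere
\]
\end{proof}

\end{document}
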